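\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\tsi{\widetilde\si}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\tr{\operatorname{tr}}
\newcommand\inv{\operatorname{inv}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\rank{\operatorname{rank}}
\newcommand\unP{\underline P}
\newcommand\unK{\underline K}
\newcommand\unX{\underline X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of quasi-invariance]
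{A short proof of the quasi-invariance of the Gamma kernel measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Gamma kernel measure of Borodin and Olshanski is a determinantal measure on
configurations of half-integers. It is the weak limit of the z-measures on
partitions. We give an elementary proof of the following result of Olshanski,
for all admissible values of the parameters.

Theorem: Every finitary permutation of the lattice takes the Gamma kernel
measure to an equivalent measure, and the Radon--Nikod\'ym derivative is an
explicit convergent product.

The proof rests on one inequality for finite matrices. It uses no correlation
kernels, contour integrals or Palm measures.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{Preliminaries: quasi-invariance and weak limits}
A measure is {\it quasi-invariant\/} under a group of transformations if all its
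images are {\it equivalent\/} to it, that is, have the same null sets. Olshanski
\cite{Ol1} asked how to recognize this property for determinantal point
processes, and he established it for the Gamma kernel measure. That measure is a
weak limit of atomic measures, for which the Radon--Nikod\'ym derivatives are
simply ratios of weights. Weak limits do not preserve quasi-invariance in
general, so one has to control the influence of distant particles uniformly
along the approximation. We show that a little linear algebra gives this
control.

\subsection{The Gamma kernel measure}\label{0-2}
Let $\Z'=\Z+\frac12$, with positive and negative parts $\Z'_\pm$, and let
$\Conf(\Z')=\{0,1\}^{\Z'}$ be the compact space of subsets of $\Z'$, called {\it
configurations}. Throughout the paper we fix complex numbers $z,z'$ that are
{\it admissible\/}: $(z+k)(z'+k)>0$ for all $k\in\Z$. Then $zz'>0$ and $z+z'$ is
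real. The {\it Gamma kernel\/} \cite{BO2} is
$$
\unK(x,y)=\frac{\sin(\pi z)\sin(\pi z')}{\pi\sin(\pi(z-z'))}\cdot
\frac{\mathcal P(x)\mathcal P(y)^{-1}-\mathcal P(y)\mathcal P(x)^{-1}}{x-y},
$$
where
$$
\mathcal P(x)=\frac{\Ga(z+x+\frac12)}{\sqrt{\Ga(z+x+\frac12)\Ga(z'+x+\frac12)}}
$$
and the cases $x=y$ and $z=z'$ are understood by continuity. The {\it Gamma
kernel measure\/} $\unP$ is the probability measure on $\Conf(\Z')$ under which
distinct points $x_1,\dots,x_n$ all belong to the configuration with probability
$\det[\unK(x_i,x_j)]$.

\subsection{The main result}
The group $\mathfrak S$ of {\it finitary\/} permutations of $\Z'$, those that
move finitely many points, acts on $\Conf(\Z')$ and on measures.

\medskip
\noindent{\bf Main Theorem} (Olshanski \cite{Ol1}). {\it For all admissible
$z,z'$ and all $\si\in\mathfrak S$, the measure $\si(\unP)$ is equivalent to
$\unP$. Its density is the explicit product described in Theorem \ref{4.1}
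below.}
\medskip

The theorem is used in \cite{LO} to construct Markov dynamics; see also
\cite{Ol2} for the role of quasi-invariance in the theory of quasifree states.

We know of two earlier proofs. The original one \cite{Ol1} expresses
expectations of multiplicative functionals as regularized Fredholm determinants.
It then proves that the weighted correlation operators converge in a mixed trace
class and Hilbert--Schmidt topology, by estimating double and fourfold contour
integrals. Bufetov \cite{Bu} obtained quasi-invariance for a wide class of
integrable projection kernels. He compares the subspaces that govern different
Palm measures, shows that multiplying a subspace by a function multiplies the
determinantal measure by a multiplicative functional, and develops a
regularization of such functionals. His theorem is much more general than the
one considered here; the density appears in it with a normalizing constant
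defined by an integral.

Our proof takes only two facts from the theory of z-measures: the formula for
their weights and their weak convergence to $\unP$. Both are due to Borodin and
Olshanski \cite{BO1}, \cite{BO2} and are also the starting point of \cite{Ol1}.
No result proved in \cite{Ol1} or \cite{Bu} is used.

\subsection{Scheme of proof of Main Theorem}\label{0-4}
Let $\inv(X)$ be the symmetric difference of $X$ and $\Z'_-$. As in \cite{Ol1},
we conjugate everything by this involution and work with
$$
P=\inv(\unP),\qquad \tsi=\inv\circ\,\si\circ\inv .
$$
The z-measures become measures $P_\xi$, $0<\xi<1$, on finite configurations,
and $P_\xi\to P$ weakly as $\xi\to1$. Angular brackets will denote the integral
of a function against a measure. For a function $f$ on $\Z'$, the {\it
multiplicative functional\/} $\Phi_f$ is
$$
\Phi_f(X)=\prod_{x\in X}(1+f(x)).
$$

\begin{claim}\label{C1}
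Once $X$ is fixed in a large enough finite window, the ratio
$\tsi(P_\xi)(X)/P_\xi(X)$ equals $a\,\xi^k\,\Phi_f(X)$, where $a$, $k$, $f$ do
not depend on $\xi$ and $f(x)=O(|x|^{-1})$.
\end{claim}

\begin{claim}\label{C2}
If $f(x)=O(|x|^{-1})$, then
$\langle\Phi_f,P_\xi\rangle\to\langle\Phi_f,P\rangle$ as $\xi\to1$.
\end{claim}

These two claims, and the deduction of the theorem from them, form the plan of
\cite{Ol1}, where almost all the work goes into Claim \ref{C2}. We derive Claim
\ref{C2} from a bound that involves no asymptotics.

\begin{claim}\label{C3}
If $g(x)=c|x|^{-1/2}$ with $c>0$, then $\langle\Phi_g,P_\xi\rangle$ is bounded
uniformly in $\xi$.
\end{claim}

Here is the idea. The weights of $P_\xi$ are proportional to the squared minors
of a matrix $A$ of Cauchy type \cite{BO1}. Hence the expectation of a
multiplicative functional of the positive particles is bounded by the
exponential of a weighted sum of the squares $A(p,q)^2$. For large $|z+z'|$ this
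sum blows up as $\xi\to1$. But multiplying $A(p,q)$ by $(-q/p)^j$ has the effect
of lowering $z+z'$ by $2j$, and it changes $A$ by a matrix of rank at most
$|j|$. Such a change costs only a bounded factor.

This use of a finite rank correction is the new step. It has two relatives in
the literature. Bufetov and Qiu \cite{BQ} work with the continuous analogue of
$A$ to study Palm measures of the Whittaker process when $|z+z'|<1$. Bufetov and
Olshanski \cite{BuO} show that Gamma kernels whose parameters differ by an
integer shift agree, after a conjugation, up to finite rank. Passing Gibbs-type
identities to a limit by a uniform bound on distant particles is a standard
method; see \cite{DHLM} for log-gases.

\subsection{Organization of the paper}
Section \ref{1} recalls the z-measures. Section \ref{2} shows that Claim
\ref{C3} implies Claim \ref{C2}, and Section \ref{3} proves Claim \ref{C1}. In
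Section \ref{4} we state the theorem precisely and reduce it to Claim \ref{C3},
which is proved in Section \ref{5}.

\section{Z-measures and Cauchy determinants}\label{1}

\subsection{Partitions and balanced configurations}
For $X\in\Conf(\Z')$ put $X_\pm=X\cap\Z'_\pm$ and $X_N=X\cap[-N,N]$,
$N=1,2,\dots$. A finite configuration is {\it balanced\/} if $|X_+|=|X_-|$. A
partition $\la$ gives the configuration $\unX(\la)=\{\la_i-i+\frac12:i\ge1\}$,
and
$$
X(\la):=\inv(\unX(\la))=\{p_1,\dots,p_d\}\cup\{-q_1,\dots,-q_d\}.
$$
Here $p_i=\la_i-i+\frac12$ and $q_i=\la'_i-i+\frac12$ are the modified Frobenius
coordinates of $\la$. The map $\la\mapsto X(\la)$ is a bijection from partitions
to balanced configurations.

\subsection{The weights}
For $0<\xi<1$, the {\it z-measure\/} is the probability measure on partitions
with weights
$$
(1-\xi)^{zz'}\,\xi^{|\la|}\left(\frac{\dim\la}{|\la|!}\right)^2
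\prod_{(i,j)\in\la}(z+j-i)(z'+j-i).
$$
Let $P_\xi$ be its image under $\la\mapsto X(\la)$. Define a positive function
$w$ on $\Z'$ by
\begin{equation}\label{f1.w}
w\bigl(\pm(k+\tfrac12)\bigr)=\sqrt{zz'}\,\prod_{i=1}^k
\Bigl(1\pm\frac zi\Bigr)\Bigl(1\pm\frac{z'}i\Bigr),\qquad k=0,1,2,\dots.
\end{equation}
In Frobenius coordinates the weights take the form \cite[(1.1)]{BO1}
\begin{equation}\label{f1.det}
P_\xi(X)=(1-\xi)^{zz'}\prod_{x\in X}\xi^{|x|}w(x)\cdot
\Bigl(\det\Bigl[\frac1{p_i+q_j}\Bigr]_{i,j=1}^d\Bigr)^2,\qquad X=X(\la).
\end{equation}
(Split $\la$ into its diagonal hooks, and use the classical formula
$\dim\la/|\la|!=\det[1/(p_i+q_j)]\big/\prod_i(p_i-\frac12)!\,(q_i-\frac12)!$.)

For any finite $X$, balanced or not, set
$$
W(X)=\prod_{x\in X}w(x)\prod_{\substack{x,y\in X\\ x<y}}|x-y|^{2\sgn(x)\sgn(y)}.
$$
Cauchy's determinant formula turns \eqref{f1.det} into
\begin{equation}\label{f1.gas}
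P_\xi(X)=(1-\xi)^{zz'}\,\xi^{\sum_{x\in X}|x|}\,W(X),\qquad X\text{ balanced}.
\end{equation}

Put $s=z+z'$. The $i$th factor in \eqref{f1.w} is positive and at most
$\exp(\pm s/i+zz'/i^2)$. Since $\sum_{i=1}^k1/i=\log(k+\frac12)+O(1)$, there is
a constant $C=C(z,z')$ such that
\begin{equation}\label{f1.growth}
w(p)w(-q)\le C\,(p/q)^s,\qquad p,q\in\Z'_+.
\end{equation}

\subsection{The limit measure}
The following result is the original construction of the Gamma kernel measure.

\begin{theorem}[{\cite[Theorem 2.3]{BO2}}]\label{1.1}
As $\xi\to1$, the images of the z-measures under $\la\mapsto\unX(\la)$ converge
weakly to $\unP$. Equivalently, $P_\xi\to P$ weakly on $\Conf(\Z')$.
\end{theorem}

\section{Multiplicative functionals}\label{2}

A {\it cylinder function\/} is a function of $X_N$ for some $N$. Such functions
are continuous, and their integrals determine a finite measure on $\Conf(\Z')$.
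A configuration is {\it sparse\/} if $\sum_{x\in X}|x|^{-1}<\infty$. If
$f(x)=O(|x|^{-1})$, then the product $\Phi_f(X)$ converges absolutely for sparse
$X$. For $c\ge0$ and arbitrary $X$, set
$$
\Psi_c(X)=\prod_{x\in X}\bigl(1+c|x|^{-1/2}\bigr)\in[1,+\infty].
$$

\begin{proposition}\label{2.1}
Assume that $m_c:=\sup_\xi\langle\Psi_c,P_\xi\rangle$ is finite for every $c>0$.
Then $P$ is concentrated on sparse configurations. Moreover, if
$f(x)=O(|x|^{-1})$ and $F$ is a cylinder function, then $\Phi_f$ is integrable
with respect to $P_\xi$ and $P$, and
$$
\lim_{\xi\to1}\langle F\Phi_f,P_\xi\rangle=\langle F\Phi_f,P\rangle .
$$
\end{proposition}

\begin{proof}
The cylinder functions $\Psi_c(X_N)$ increase to $\Psi_c(X)$. Theorem \ref{1.1}
and monotone convergence give $\langle\Psi_c,P\rangle\le m_c$. Thus
$\sum_{x\in X}|x|^{-1/2}$ is finite $P$-almost surely, and so $X$ is sparse.

Choose $c$ with $|f(x)|\le c\min(|x|^{-1/2},|x|^{-1})$ for all $x$. Then
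$|\Phi_f|\le\Psi_c$, which proves integrability. The difference
$\Phi_f(X)-\Phi_f(X_N)$ is the sum of the products $\prod_{x\in Z}f(x)$ over the
finite sets $Z\subseteq X$ that contain a point with $|x|>N$. At such a point
$|f(x)|\le N^{-1/2}\,c|x|^{-1/2}$. Therefore
$$
|\Phi_f(X)-\Phi_f(X_N)|\le N^{-1/2}\,\Psi_c(X).
$$
So replacing $\Phi_f(X)$ by $\Phi_f(X_N)$ changes $\langle F\Phi_f,P\rangle$ and
every $\langle F\Phi_f,P_\xi\rangle$ by at most $N^{-1/2}m_c\max|F|$. After this
replacement the integrand is a cylinder function, and Theorem \ref{1.1} applies.
Now let $N\to\infty$.
\end{proof}

\section{Radon--Nikod\'ym derivatives}\label{3}

Fix $\si\in\mathfrak S$ and a window $\La=\Z'\cap[-n,n]$, $n\ge1$, outside which
$\si$ is the identity. For $Y\subseteq\La$ put
$$
Y^*=\tsi^{-1}(Y)\subseteq\La,\qquad U=\inv(Y)\cap\La,
$$
and define
\begin{equation}\label{f3.data}
\begin{gathered}
a_Y=\frac{W(Y^*)}{W(Y)},\qquad k_Y=\sum_{u\in U}\bigl(\si^{-1}(u)-u\bigr),\\
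1+f_Y(x)=\prod_{u\in U}\left(\frac{x-\si^{-1}(u)}{x-u}\right)^{2\sgn(x)}
\qquad(x\notin\La).
\end{gathered}
\end{equation}
Set $f_Y=0$ on $\La$. Clearly $a_Y>0$, $1+f_Y>0$ and $f_Y(x)=O(|x|^{-1})$.

\begin{proposition}\label{3.1}
Let $X$ be finite and $X\cap\La=Y$. Then
\begin{equation}\label{f3.ratio}
W(\tsi^{-1}(X))/W(X)=a_Y\,\Phi_{f_Y}(X).
\end{equation}
The map $\tsi^{-1}$ permutes the balanced configurations, and for balanced $X$
\begin{equation}\label{f3.pre}
P_\xi(\tsi^{-1}(X))/P_\xi(X)=a_Y\,\xi^{k_Y}\,\Phi_{f_Y}(X).
\end{equation}
\end{proposition}

\begin{proof}
We have $\tsi^{-1}(X)=Y^*\cup(X\setminus\La)$. For any function $\phi$ on $\La$,
the definition of $\inv$ gives
$$
\sum_{y\in Y}\sgn(y)\phi(y)=\sum_{u\in U}\phi(u)-\sum_{u\in\La\cap\Z'_-}\phi(u).
$$
The same holds for $Y^*$, with $\si^{-1}(U)$ in place of $U$. Subtracting,
$$
\sum_{y\in Y^*}\sgn(y)\phi(y)-\sum_{y\in Y}\sgn(y)\phi(y)
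=\sum_{u\in U}\bigl(\phi(\si^{-1}(u))-\phi(u)\bigr).
$$
Take $\phi(y)=2\sgn(x)\log|x-y|$ with $x\in X\setminus\La$. This shows that,
when $Y$ is replaced by $Y^*$, the factors of $W$ that link $x$ to the window
are multiplied by $1+f_Y(x)$. The factors inside the window are multiplied by
$a_Y$ and the others do not change, which proves \eqref{f3.ratio}. The choice
$\phi=1$ shows that $|X_+|-|X_-|$ is preserved. The choice $\phi(y)=y$ shows
that $\sum_{x\in X}|x|$ changes by $k_Y$. Now \eqref{f3.pre} follows from
\eqref{f1.gas}.
\end{proof}

\begin{definition}\label{3.2}
For sparse $X$ and $Y=X\cap\La$, set
\begin{equation}\label{f3.mu}
\mu(\si,X)=\frac{W(Y^*)}{W(Y)}\prod_{x\in X\setminus\La}\;\prod_{u\in U}
\left(\frac{x-\si^{-1}(u)}{x-u}\right)^{2\sgn(x)}=a_Y\,\Phi_{f_Y}(X).
\end{equation}
\end{definition}

The product converges absolutely and its factors are positive, so
$0<\mu(\si,X)<\infty$. By \eqref{f3.ratio}, $\mu(\si,X)$ is the limit of
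$W(\tsi^{-1}(X_N))/W(X_N)$ as $N\to\infty$. In particular, it does not depend on
the window.

\begin{example}
If $\si$ transposes $\frac12$ and $-\frac12$, and $X$ contains neither point,
then
$$
\mu(\si,X)=zz'\prod_{x\in X}\left(\frac{|x|-\frac12}{|x|+\frac12}\right)^2 .
$$
\end{example}

\section{Main result: Formulation and reduction to a uniform bound}\label{4}

\begin{theorem}\label{4.1}
{\rm(i)} The measure $P$ is concentrated on sparse configurations.

{\rm(ii)} For every $\si\in\mathfrak S$ we have $\tsi(P)=\mu(\si,\,\cdot\,)P$,
with $\mu$ given by \eqref{f3.mu}. Consequently $\si(\unP)$ and $\unP$ are
equivalent, and the derivative $\si(\unP)/\unP$ at $\unX$ equals
$\mu(\si,\inv(\unX))$.
\end{theorem}

\noindent{\it Comments\/}. This is the same density as in \cite[Theorem
4.1]{Ol1}. There it is defined by writing $\tsi(P_\xi)/P_\xi$ as a finite linear
combination of terms $\xi^k\Phi_f$ with $f(x)=O(|x|^{-1})$, in any way, and
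setting $\xi=1$. Formula \eqref{f3.pre} gives such an expression. Indeed,
products of multiplicative functionals are multiplicative, and the indicator
$\eta_Y$ of the event $X\cap\La=Y$ is a linear combination of them:
$$
\eta_Y=\prod_{x\in Y}(1-\Phi_{-\delta_x})\prod_{x\in\La\setminus Y}\Phi_{-\delta_x},
$$
where $\delta_x$ is the indicator function of the point $x$.
\medskip

\begin{theorem}\label{4.2}
For every $c>0$ we have $\sup_{0<\xi<1}\langle\Psi_c,P_\xi\rangle<\infty$.
\end{theorem}

\begin{proof}[Derivation of Theorem \ref{4.1} from Theorem \ref{4.2}]
Theorem \ref{4.2} is the hypothesis of Proposition \ref{2.1}, so (i) holds and
$\mu(\si,\,\cdot\,)$ is $P$-integrable. Let $F$ be a cylinder function. By
\eqref{f3.pre},
$$
\langle F\circ\tsi,\,P_\xi\rangle
=\sum_{Y\subseteq\La}a_Y\,\xi^{k_Y}\,\langle F\eta_Y\Phi_{f_Y},\,P_\xi\rangle .
$$
The sum is finite, and $F\circ\tsi$ and $F\eta_Y$ are cylinder functions. Let
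$\xi\to1$, using Theorem \ref{1.1} on the left and Proposition \ref{2.1} on the
right. We get
$$
\langle F,\,\tsi(P)\rangle=\langle F\mu(\si,\,\cdot\,),\,P\rangle .
$$
Hence $\tsi(P)=\mu(\si,\,\cdot\,)P$. The density is positive $P$-almost
everywhere, so the two measures are equivalent. Applying $\inv$ gives the
statement about $\unP$.
\end{proof}

\section{Proof of the uniform bound}\label{5}

\begin{lemma}\label{5.1}
Let $A$ and $B$ be real square matrices of the same finite size with
$\rank(A-B)\le r$. Let $G$ be a diagonal matrix with entries
$g(p)\in[0,\gamma]$. Then
$$
\frac{\det(1+(1+G)AA^t)}{\det(1+AA^t)}
\le\exp\Bigl(2r\gamma+\sum_{p,q}g(p)B(p,q)^2\Bigr).
$$
\end{lemma}

\begin{proof}
Put $T_A=AA^t(1+AA^t)^{-1}=1-(1+AA^t)^{-1}$ and define $T_B$ in the same way.
Then $0\le T_A\le1$, $0\le T_B\le1$ and $T_B\le BB^t$. The ratio of determinants
equals
$$
\det(1+GT_A)=\det(1+G^{1/2}T_AG^{1/2})\le\exp\tr(GT_A).
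$$
The matrix
$$
T_A-T_B=(1+BB^t)^{-1}\bigl((A-B)A^t+B(A-B)^t\bigr)(1+AA^t)^{-1}
$$
has rank at most $2r$ and norm at most $1$. Therefore
\[
\tr(GT_A)\le2r\gamma+\tr(GT_B)\le2r\gamma+\tr(GBB^t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.2}]
{\it Step\/} 1. We first bound the expectation of $\Psi_c(X_+)$. Fix $N$, let
$p,q$ range over $\Z'\cap(0,N)$, and put
$$
A(p,q)=\frac{\sqrt{\xi^{p+q}\,w(p)w(-q)}}{p+q},\qquad g(p)=c\,p^{-1/2}\le2c.
$$
By \eqref{f1.det}, the weight of a balanced $X\subset[-N,N]$ is $(1-\xi)^{zz'}$
times the square of the minor of $A$ with rows $X_+$ and columns $-X_-$. Sum
over $X_-$ by the Cauchy--Binet formula, and then over $X_+$ by the expansion of
$\det(1+L)$ in the principal minors of $L$. This gives
$$
\sum_{X\subset[-N,N]}P_\xi(X)\Psi_c(X_+)=(1-\xi)^{zz'}\det(1+(1+G)AA^t).
$$
The case $c=0$ shows that $(1-\xi)^{zz'}\det(1+AA^t)\le1$. Hence
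\begin{equation}\label{f5.1}
\sum_{X\subset[-N,N]}P_\xi(X)\Psi_c(X_+)\le\frac{\det(1+(1+G)AA^t)}{\det(1+AA^t)}.
\end{equation}

{\it Step\/} 2. Let $j$ be the integer for which $\theta:=\frac54-s+2j$ lies in
$[0,2)$, and set
$$
B(p,q)=(-q/p)^j\,A(p,q).
$$
With $v=-q/p$ we have $p+q=p(1-v)$, so that
$$
A(p,q)-B(p,q)=\frac{\sqrt{\xi^pw(p)}}{p}\cdot\sqrt{\xi^qw(-q)}\cdot\frac{1-v^j}{1-v}.
$$
For either sign of $j$, the last fraction is a sum of $|j|$ terms $\pm v^i$ with
$i\in\Z$. Each term is a function of $p$ times a function of $q$. Thus
$\rank(A-B)\le|j|$.

Next, \eqref{f1.growth} and the inequality $(p+q)^2\ge p^{2-\theta}q^\theta$
give
$$
B(p,q)^2\le C\,\frac{(p/q)^{5/4-\theta}}{p^{2-\theta}q^{\theta}}
=C\,p^{-3/4}q^{-5/4}.
$$
Apply Lemma \ref{5.1} to \eqref{f5.1} and let $N\to\infty$. Since $P_\xi$ lives
on finite configurations, we obtain
$$
\sum_XP_\xi(X)\Psi_c(X_+)\le
\exp\Bigl(4c|j|+cC\sum_{p,q\in\Z'_+}(pq)^{-5/4}\Bigr).
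$$
The right-hand side is finite and does not depend on $\xi$.

{\it Step\/} 3. By \eqref{f1.w} and \eqref{f1.det}, the reflection $x\mapsto-x$
takes $P_\xi$ to the measure of the same family with the admissible parameters
$(-z,-z')$. So the expectation of $\Psi_c(X_-)$ is also bounded uniformly in
$\xi$, for every $c$. Finally, $\Psi_c^2\le\Psi_{c'}$ with $c'=2c+2c^2$, because
$|x|^{-1/2}\le2$ on $\Z'$. Therefore
$$
\Psi_c(X)=\Psi_c(X_+)\Psi_c(X_-)\le\tfrac12\bigl(\Psi_{c'}(X_+)+\Psi_{c'}(X_-)\bigr),
$$
and Theorem \ref{4.2} follows.
\end{proof}

The proof of the Main Theorem is now complete. We end with a by-product, which
was not needed above.

\begin{remark}
Let $K_\xi$ and $K_1$ be the correlation kernels of $P_\xi$ and $P$ used in
\cite{Ol1}, and let $h(x)=|x|^{-1/2}$. The main technical result of \cite{Ol1}
is the convergence $hK_\xi h\to hK_1h$ in a mixed topology, and convergence in
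the trace class norm is left open there. The stronger statement follows from
Theorem \ref{4.2}.

We use the following known facts, recalled in \cite[\S\S1.4--1.5]{Ol1}. The
kernels $K_\xi$ converge entrywise to $K_1$. Up to the signs of the entries, row
$x$ of $K_\xi$ is row $x$ of an orthogonal projection $\unK_\xi$ if $x>0$, and
of $1-\unK_\xi$ if $x<0$. Hence $|K_\xi(x,y)|=|K_\xi(y,x)|$ and
$\sum_y|K_\xi(x,y)|^2=\rho_\xi(x)$, where $\rho_\xi(x)$ is the probability that
$x\in X$.

Cut the matrix $hK_\xi h$ into the partial rows $\{(x,y):|y|\ge|x|\}$ and the
partial columns $\{(y,x):|y|>|x|\}$, indexed by $x\in\Z'$. Each piece has rank
at most one and trace norm at most $|x|^{-1}\rho_\xi(x)^{1/2}$. Each piece
converges in norm as $\xi\to1$, because its entries converge, $\rho_\xi\le1$,
and $h$ vanishes at infinity. Since $\sum_x\rho_\xi(x)|x|^{-1/2}\le m_1$, the
Cauchy--Schwarz inequality bounds the total trace norm of the pieces with
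$|x|>N$ by $2\bigl(m_1\sum_{|x|>N}|x|^{-3/2}\bigr)^{1/2}$. This tends to $0$ as
$N\to\infty$, uniformly in $\xi$. So $hK_\xi h\to hK_1h$ in the trace class
norm.
\end{remark}

\end{document}
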